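# Determinacy from absoluteness under reasonable forcings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be the club filter on $\mathcal P_{\omega_1}(\mathbb R)$, and suppose that there is a measurable cardinal. We show that if reasonable forcing cannot change the theory of $L(\mathbb R,\mathcal C)$, then $L(\mathbb R,\mathcal C)$ satisfies the axiom of determinacy. It follows that there is a mouse with $\omega^2$ Woodin cardinals, and that no forcing below the measurable cardinal changes the theory of $L(\mathbb R)$. The proof rests on a coding theorem which makes no use of core models.

## 0. Introduction.

Steel and Woodin proved that if set forcing cannot change the theory of $L(\mathbb R)$, then $\mathsf{AD}$ holds in $L(\mathbb R)$ (see [St]). Their argument makes a singular cardinal countable. Neeman and Zapletal [NZ1], [NZ2] showed that large cardinals freeze the theory of $L(\mathbb R)$, even with ordinal parameters, under reasonable forcings. These forcings preserve $\omega_1$ and include the proper ones. Schindler then asked whether determinacy can be recovered from absoluteness under such forcings alone.

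For proper forcings it cannot. Their absoluteness has just the strength of a remarkable cardinal [S2], and the same is true for semiproper forcings [S3] and for $\sigma$-closed $*$ c.c.c. forcings [NN]. For reasonable forcings, Schindler conjectured a positive answer to the following question [S1, Question 1].

$(\star)$ Does absoluteness of $L(\mathbb R)$ under reasonable forcings imply that $\mathsf{AD}$ holds in $L(\mathbb R)$, in every generic extension?

By coding into the core model he obtained $\mathbf\Pi^1_1$ determinacy and an inner model with a strong cardinal. This appears to be the best lower bound in the literature. We obtain the conjectured conclusion, and more, when the club filter is added to the model and there is a measurable cardinal.

**Definition 0.1** ([FM]). A poset $P$ is *reasonable* if for every ordinal $\gamma$ it forces that $[\gamma]^\omega\cap V$ is stationary in $[\gamma]^\omega$.

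**Definition 0.2.** Let $\mathcal C$ be the club filter on $\mathcal P_{\omega_1}(\mathbb R)$. Let $L(\mathbb R,\mathcal C)$ be the model constructed over $\mathbb R$ from the predicate $\mathcal C$, regarded as a structure with that predicate. Let $M$ stand for either $L(\mathbb R)$ or $L(\mathbb R,\mathcal C)$. We call $M$ *absolute* under a class $\mathcal F$ of posets if, whenever $G$ is generic for a poset in $\mathcal F$, $\varphi$ is a formula, and $x\in\mathbb R^V$,
$$M^V\models\varphi(x)\iff M^{V[G]}\models\varphi(x).$$

**Theorem 0.3.** *Let $\Omega$ be measurable, and suppose that $L(\mathbb R,\mathcal C)$ is absolute under the reasonable forcings in $V_\Omega$. Then:*

1. *$L(\mathbb R,\mathcal C)\models$ "$\mathsf{AD}$ + $\mathcal C$ is a normal fine measure."*
2. *There is an $\omega_1$-iterable active premouse with $\omega^2$ Woodin cardinals.*
3. *$L(\mathbb R)$ is absolute under all forcings in $V_\Omega$. In particular, $\mathsf{AD}$ holds in $L(\mathbb R)$ in every extension by such a forcing.*

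The large cardinal in (2) is the right one. By work of Woodin (see [T2], [RT]), $L(\mathbb R,\mathcal C)$ is absolute under all set forcings if $M_{\omega^2}^\sharp$ exists and is fully iterable. We shall not use this converse. The club filter alone is not responsible for the strength: in Section 6 we check that a remarkable cardinal still suffices to make $L(\mathbb R,\mathcal C)$ absolute under proper forcings.

The main new ingredient is a coding theorem. The codings in [S1] and [S2] use the covering lemma to decode from $K$ or from $L$. We show that any subset of $\omega_1$ which is not constructible from a real can serve instead.

**Theorem 0.4.** *Let $\Omega$ be measurable, and let $B\subset\omega_1$. The following are equivalent.*

1. *There is no real $y$ with $B\in L[y]$.*
2. *Some reasonable, stationary set preserving $P\in V_\Omega$ forces that $\mathbb R\subset L[B,c]$ for some real $c$.*

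Absoluteness therefore makes every subset of $\omega_1$ in the model constructible from a real. This gives $\Theta>\omega_2$ there, and a theorem of Trang [T1] then yields determinacy. The inner model theory behind 0.3 enters only through the results quoted in Section 1.

We do not settle $(\star)$ as it stands. We assume a measurable cardinal, as does the published form [St] of the Steel–Woodin theorem, and our hypothesis concerns a model larger than $L(\mathbb R)$. What the method gives for $L(\mathbb R)$ itself is recorded in 3.1.

The plan of contradicting absoluteness by forcing a definable wellordering of the reals comes from [S1] and [S2]. The idea of reshaping by specializing a tree is due to Neeman and Norwood [NN], who decode from $L$. We also use Baumgartner's treatment of trees with few branches [Ba] and Silver's argument against new branches. Theorem 0.4 may be compared with Woodin's analysis of the subsets of $\omega_1$ in $\mathbb P_{\max}$ extensions [W].

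## 1. Preliminaries.

We work in $\mathsf{ZFC}$, and reals are elements of $2^\omega$. If $X$ is a countable elementary submodel of some $H_\theta$, then $\pi_X\colon X\to N_X$ denotes its transitive collapse. A set $\mathcal S\subset[H]^\omega$, where $\omega_1\subset H$, is *projective stationary* [FJ] if $\{X\in\mathcal S: X\cap\omega_1\in S\}$ is stationary for every stationary $S\subset\omega_1$.

Let $M$ be $L(\mathbb R)$ or $L(\mathbb R,\mathcal C)$. Every element of $M$ is definable in $M$ from ordinals and a real, and $M\models\mathsf{DC}$. For each real $x$, the sets which are ordinal definable from $x$ in $M$ have a wellordering definable from $x$. Hence if some set in $M$ has a given first order property, then some set which is definable from a real alone has it. If $\mu=\mathcal C\cap L(\mathbb R,\mathcal C)$, then $\mu\in L(\mathbb R,\mathcal C)=L(\mathbb R,\mu)$.

We use the following known results.

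**Fact 1.1** (Trang [T1, Theorem 1.1], [T2]). *Suppose that $L(\mathbb R,\mu)\models$ "$\mathsf{ZF}+\mathsf{DC}+\Theta>\omega_2+\mu$ is a normal fine measure on $\mathcal P_{\omega_1}(\mathbb R)$." Then $L(\mathbb R,\mu)$ satisfies $\mathsf{AD}$, and in fact $\mathsf{AD}^+$.*

**Fact 1.2** (Trang, Woodin [T3]; see [GM, Theorem 1.4]). *Suppose that $L(\mathbb R,\mathcal C)\models$ "$\mathsf{AD}+\mathcal C$ is an ultrafilter," and that a sharp for $L(\mathbb R,\mathcal C)$ exists. Then there is an $\omega_1$-iterable active premouse with $\omega^2$ Woodin cardinals.*

**Fact 1.3** (Woodin; see [La]). *Under $\mathsf{AD}^+$ the pointclass $\Sigma^2_1$ has the scale property. Hence every $\Sigma^2_1$ relation is uniformized by a $\Sigma^2_1$ function.*

**Fact 1.4** ([BMR]). *If a tree $T$ has no uncountable chain, then the poset of finite partial functions $T\to\omega$ which are injective on chains is c.c.c. It adds a total function of this kind.*

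**Fact 1.5** ([JS]). *Let $\mathcal A$ be an almost disjoint family of infinite subsets of a countable set, and let $\mathcal B\subset\mathcal A$. The almost disjoint coding poset is c.c.c., has hereditarily countable conditions, and adds a set $d$ such that for $u\in\mathcal A$, $d\cap u$ is finite iff $u\in\mathcal B$. The poset and its generic filter are absolutely definable from $\mathcal B$ and $d$.*

The next lemma is standard.

**Lemma 1.6.** *Let $U$ be a normal measure on $\Omega$, let $\theta>2^\Omega$ be regular, and let $X\prec H_\theta$ be countable with $U\in X$. There is a continuous increasing chain $(X_\xi:\xi<\omega_1)$ of countable elementary submodels of $H_\theta$, with $X_0=X$, such that:*

(a) *$X_\xi\cap\Omega$ is a proper initial segment of $X_{\xi+1}\cap\Omega$;*

(b) *the models $N_\xi=N_{X_\xi}$ and the maps $i_{\xi\zeta}=\pi_{X_\zeta}\circ\pi_{X_\xi}^{-1}$ form the iteration of $N_0$ by $\pi_X(U)$ and its images.*

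*In particular $N_0$ is iterable, $\kappa_\xi=\pi_{X_\xi}(\Omega)$ is the critical point of $i_{\xi,\xi+1}$, and $N_\xi$ and $N_{\xi+1}$ have the same subsets of $\kappa_\xi$.*

*Proof.* Given $X_\xi$, choose $\eta\in\bigcap(U\cap X_\xi)$ and let
$$X_{\xi+1}=\{f(\eta): f\in X_\xi\text{ is a function on }\Omega\}.$$
This is elementary in $H_\theta$, and $[\pi_{X_\xi}(f)]\mapsto f(\eta)$ is an isomorphism of the ultrapower of $N_\xi$ with $X_{\xi+1}$. If $f(\eta)<\eta$, then $f$ is regressive on a set in $U\cap X_\xi$. It is then constant on such a set, so $f(\eta)\in X_\xi$. Thus $X_{\xi+1}\cap\eta=X_\xi\cap\Omega$. At limit stages take unions. $\square$ (1.6)

## 2. A coding theorem.

**Definition 2.1.** An *operator* is a function $\Phi$ which assigns to every countable transitive set $a$ a subset $\Phi(a)$ of $a$. Let $\lambda>\omega_1$ be a limit ordinal, and write $H(\lambda)$ for $H_{|V_\lambda|^+}$. Let $X$ be a countable elementary submodel of $H(\lambda)$, or of a larger $H_\theta$, with $V_\lambda\in X$. Set
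$$a_X=\pi_X(V_\lambda),\qquad Z_X=\{y\in X\cap V_\lambda:\pi_X(y)\in\Phi(a_X)\}.$$
We say that $X$ *captures $\Phi$ at $\lambda$* if $\Phi(a_X)\in N_X$. Equivalently, $Z_X=A\cap X$ for some $A\in X$ with $A\subset V_\lambda$. We let $\mathcal S(\Phi,\lambda)$ be the set of countable $X\prec H(\lambda)$ which contain $V_\lambda$ and do not capture $\Phi$ at $\lambda$.

Whether $X$ captures $\Phi$ at $\lambda$ depends only on $X\cap H(\lambda)$. For an operator $\Psi$ and a real $c$, we write $L[\Psi,c]$ for the model of $\mathsf{ZFC}$ constructed from $c$ and the predicate $\{(a,y):y\in\Psi(a)\}$.

**Theorem 2.2.** *Suppose that $\mathcal S=\mathcal S(\Phi,\lambda)$ is stationary. Then there is a reasonable $P\in V_{\lambda+\omega}$ which forces that there is a real $c$ with*
$$\mathbb R\subset L[\Psi,c]\quad\text{for every operator }\Psi\text{ extending }\Phi.$$
*If $\mathcal S$ is projective stationary, then $P$ preserves stationary subsets of $\omega_1$.*

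*Proof.* Write $D=V_\lambda$, $H=H(\lambda)$ and $\nu=(2^{\aleph_0})^+$, all as computed in $V$. We build four successive extensions $W_1\subset W_2\subset W_3\subset W_4$. The second adds a continuous chain through $\mathcal S$. The third arranges that, for club many $X$ on this chain, the set $Z_X$ produces a new real. The fourth uses these reals for almost disjoint coding.

**Step 1.** Let $\mathbb C$ be the poset of finite partial functions $\nu\to2$, and let $W_1=V[G]$ be a $\mathbb C$-generic extension. The poset $\mathbb C$ is definable in $H$, and every subset of $D$ in $W_1$ has a nice $\mathbb C$-name in $H$.

*Claim 1.* If $X\in\mathcal S$ and $\dot A\in X$ is a nice name for a subset of $D$, then $\dot A^G\cap X\ne Z_X$.

*Proof.* Otherwise some $p\in G$ forces $\dot A\cap X=Z_X$. Let $p'=p\restriction X$, so that $p'\in X$. For $y\in X\cap D$, the antichain which $\dot A$ attaches to $y$ is a countable element of $X$. Its members therefore have domains contained in $X$. Hence $p'$ decides "$y\in\dot A$" in the same way as $p$ does, and
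$$Z_X=X\cap\{y\in D:p'\Vdash y\in\dot A\}.$$
The set in braces belongs to $X$. This contradicts $X\in\mathcal S$. $\square$ (Claim 1)

**Step 2.** In $W_1$, let $\mathbb Q$ consist of the strictly $\subset$-increasing continuous sequences $(X_\beta:\beta\le\delta)$ of members of $\mathcal S$, where $\delta<\omega_1$, ordered by end extension.

Fix a large regular $\theta$. Call $X^*\in V$ *suitable* if it is a countable elementary submodel of $H_\theta^V$, contains $H$, $\mathcal S$ and a name for $\mathbb Q$, and satisfies $X^*\cap H\in\mathcal S$. There are stationarily many suitable models in $V$. As $\mathbb C$ is c.c.c., for each of them $X^*[G]\prec H_\theta^{W_1}$ and $X^*[G]\cap V=X^*$.

*Claim 2.* Let $X^*$ be suitable and $X=X^*\cap H$. In $W_1$, let $(q_n:n<\omega)$ be a descending sequence in $\mathbb Q\cap X^*[G]$ which meets every dense open set in $X^*[G]$. Then $(q_n)$ has a lower bound whose last entry is $X$.

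*Proof.* Each entry of $q_n$ is a countable element of $X^*[G]$, and hence a subset of $X$. Any condition has a proper extension whose last entry contains a given element of $H$. So $\bigcup_nq_n$ has limit length, and the union of its entries is $X$. Since $X\in\mathcal S$, we may append $X$. $\square$ (Claim 2)

It follows that $\mathbb Q$ adds no $\omega$-sequences of ordinals to $W_1$. Let $W_2$ be a $\mathbb Q$-generic extension of $W_1$. The generic chain has union $H$, so it has length $\omega_1$. We write it as $(X_\beta:\beta<\omega_1)$. In $W_2$ the set $H$ has size $\aleph_1$. By counting nice names, $\mathsf{CH}$ holds in $W_2$, and $\mathcal P(D)\cap W_1$ has size $\aleph_1$ there.

*Claim 3.* If $A\in W_2$ is a subset of $D$ and $A\cap X_\beta\in V$ for all $\beta<\omega_1$, then $A\in W_1$.

*Proof.* Work in $W_1$, and suppose that $q$ forces $\dot A$ to be a counterexample. Then every condition below $q$ has two extensions which decide "$y\in\dot A$" differently for some $y\in D$. Choose a suitable $X^*$ with $q,\dot A\in X^*[G]$, and let $X=X^*\cap H$. Let $(O_n:n<\omega)$ list the dense open subsets of $\mathbb Q$ in $X^*[G]$.

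By elementarity we can choose $q_s\in X^*[G]$ for $s\in2^{<\omega}$, with $q_\emptyset=q$, as follows. The conditions $q_{s^\frown0}$ and $q_{s^\frown1}$ extend $q_s$, lie in $O_{|s|}$, and decide "$y_s\in\dot A$" differently for some $y_s\in X\cap D$.

For $r\in2^\omega\cap W_1$, Claim 2 gives a lower bound of $(q_{r\restriction n}:n<\omega)$ with last entry $X$. This lower bound decides $\dot A\cap X$ to be some set $A_r$. It also puts $X$ on the generic chain, so $A_r\in V$. Thus $r\mapsto A_r$ injects $2^\omega\cap W_1$ into $\mathcal P(X)\cap V$. In $W_1$ the first set has size at least $\nu$ and the second has size less than $\nu$, a contradiction. $\square$ (Claim 3)

**Step 3.** In $W_2$, let
$$T=\{(\beta,t):\beta<\omega_1,\ t\in V,\ t\subset X_\beta\cap D\},$$
with $(\beta,t)\le(\gamma,u)$ iff $\beta\le\gamma$ and $t=u\cap X_\beta$. This is a tree of height and size $\omega_1$. Its cofinal branches correspond to the sets $A\subset D$ such that $A\cap X_\beta\in V$ for all $\beta$. By Claim 3 these sets lie in $W_1$, so there are just $\aleph_1$ cofinal branches. List them without repetition as $(b_\xi:\xi<\omega_1)$.

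Let $b_\xi^*=b_\xi\setminus\bigcup_{\eta<\xi}b_\eta$. This is a nonempty final segment of $b_\xi$, and these final segments are pairwise disjoint. Let $m_\xi$ be the least element of $b_\xi^*$, and set
$$T^-=T\setminus\bigcup_{\xi<\omega_1}\bigl(b_\xi^*\setminus\{m_\xi\}\bigr).$$
Every $m_\xi$ lies in $T^-$. Also $T^-$ has no uncountable chain, since it meets each $b_\xi$ in a countable set. Let $W_3$ be the extension of $W_2$ by the poset of 1.4, which adds a function $h\colon T^-\to\omega$ that is injective on chains. $\mathsf{CH}$ still holds in $W_3$.

Work in $W_3$. Choose a transitive $\mathfrak M\prec H_{\omega_2}$ of size $\aleph_1$ which contains all hereditarily countable sets, together with the parameters
$$D,\quad H,\quad G,\quad (X_\beta:\beta<\omega_1),\quad T,\quad T^-,\quad (b_\xi:\xi<\omega_1),\quad h.$$
Fix a bijection $e\colon\omega_1\to\mathfrak M$, and let $E=\{(\xi,\eta):e(\xi)\in e(\eta)\}$. We write $E\restriction\alpha$ for $E\cap(\alpha\times\alpha)$.

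Let $C$ be a club of ordinals $\alpha$ such that $Y_\alpha=e''\alpha$ is elementary in $\mathfrak M$, contains the parameters, and satisfies $Y_\alpha\cap\omega_1=\alpha$. For $\alpha\in C$ we have $Y_\alpha\cap H=X_\alpha$. The transitive collapse $\bar Y_\alpha$ of $Y_\alpha$ is also the collapse of $(\alpha,E\restriction\alpha)$, and the collapsing map sends $D$ to $a_{X_\alpha}$. Set
$$z_\alpha=\{\xi<\alpha:e(\xi)\in Z_{X_\alpha}\}.$$

*Claim 4.* For every $\alpha\in C$, the model $L[E\restriction\alpha,z_\alpha]$ contains a real which is not in $Y_\alpha$.

*Proof.* Write $L^*=L[E\restriction\alpha,z_\alpha]$ and $Z=Z_{X_\alpha}$, and let $\pi\colon Y_\alpha\to\bar Y_\alpha$ be the collapse. Both $\bar Y_\alpha$ and $\pi''Z$ belong to $L^*$. Suppose that every real of $L^*$ is in $Y_\alpha$. No real in $Y_\alpha$ codes $\alpha$, while every $\beta<\alpha$ is countable in $\bar Y_\alpha$. Hence $\alpha=\omega_1^{L^*}$.

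For $\beta<\alpha$ let $n_\beta=(\beta,Z\cap X_\beta)$. As $Z\in V$, these nodes form a downward closed chain in $T$. Each of them lies in $Y_\alpha$. To see this, take a surjection $s\colon\omega\to X_\beta$ in $Y_\alpha$. The set $\{k:s(k)\in Z\}$ is computed from $\pi(s)$ and $\pi''Z$. So it lies in $L^*$, and hence in $Y_\alpha$. Together with $s$ it determines $Z\cap X_\beta$.

We have $\pi(n_\beta)=(\beta,\pi''Z\cap\pi(X_\beta))$, so the sequence $(\pi(n_\beta):\beta<\alpha)$ belongs to $L^*$. Using $\pi(T^-)$ and $\pi(h)$, we see that $L^*$ contains the set
$$I=\{\beta<\alpha:n_\beta\in T^-\}$$
and the injection $\beta\mapsto h(n_\beta)$ of $I$ into $\omega$. Since $\alpha=\omega_1^{L^*}$, there is $\beta<\alpha$ with $I\subset\beta$.

Let $\beta\le\gamma<\alpha$. As $n_\gamma\notin T^-$, we have $n_\gamma\in b_\xi^*\setminus\{m_\xi\}$ for some $\xi$. Then $m_\xi=n_\delta$ for some $\delta<\gamma$. Since $m_\xi\in T^-$, we get $\delta\in I$, and so $\delta<\beta$. Hence $n_\beta\in b_\xi^*$. The sets $b_\xi^*$ are disjoint, so $\xi$ does not depend on $\gamma$. Thus all the nodes $n_\gamma$ lie on a single branch $b_\xi$, and $b_\xi\in Y_\alpha$ because $\xi$ is definable from $n_\beta$.

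Let $A\subset D$ be the set corresponding to $b_\xi$. Then $A\in Y_\alpha\cap W_1$ and $A\cap X_\alpha=Z$. By elementarity, $A=\dot A^G$ for some nice name $\dot A\in Y_\alpha\cap H=X_\alpha$. This contradicts Claim 1. $\square$ (Claim 4)

**Step 4.** For $\alpha\in C$, let $r_\alpha$ be the least real, in the canonical wellordering of $L[E\restriction\alpha,z_\alpha]$, which is not in $\bar Y_\alpha$. It exists by Claim 4, since $Y_\alpha$ and $\bar Y_\alpha$ have the same reals. Let $C'\subset C$ be a club such that $r_\alpha\in Y_{\alpha'}$ whenever $\alpha<\alpha'$ are in $C'$. The reals $r_\alpha$ for $\alpha\in C'$ are then pairwise distinct.

For $\alpha\in C'$, let $\alpha^*$ be the next element of $C'$, and let $w_\alpha$ be a real coding $(\alpha^*,E\restriction\alpha^*)$. The sets
$$u_{\alpha,n}=\{(n,r_\alpha\restriction k):k<\omega\}\qquad(\alpha\in C',\ n<\omega)$$
are almost disjoint. Let $W_4$ be the extension of $W_3$ by the poset of 1.5, which adds a set $d$ such that
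$$w_\alpha(n)=1\iff d\cap u_{\alpha,n}\text{ is finite}.$$
Let $\alpha_0=\min C'$, and let $c$ be a real coding $d$, $(\alpha_0,E\restriction\alpha_0)$ and the ordinal $e^{-1}(D)<\alpha_0$.

Let $\Psi\in W_4$ be an operator extending $\Phi$. Inside $L[\Psi,c]$ we recover the pairs $(\alpha,E\restriction\alpha)$ for $\alpha\in C'$ by recursion. The first pair is given by $c$, and at limit stages we take unions.

Suppose that $(\alpha,E\restriction\alpha)$ is given. Collapse it to get $\bar Y_\alpha$. The image of $e^{-1}(D)$ under the collapse is $a_{X_\alpha}$. As $X_\alpha\in V$, we have $\Psi(a_{X_\alpha})=\Phi(a_{X_\alpha})$, and $z_\alpha$ is the preimage of this set under the collapse. From $E\restriction\alpha$ and $z_\alpha$ we compute $r_\alpha$. From $r_\alpha$ and $d$ we read off $w_\alpha$, which gives the next pair. All of these operations are absolute.

Hence $L[\Psi,c]$ contains $E$, and so every hereditarily countable set of $W_3$. It also contains the last poset and its generic filter. Every real of $W_4$ has a hereditarily countable name in $W_3$, so $\mathbb R\cap W_4\subset L[\Psi,c]$.

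It remains to check the properties of the iteration $P$ leading from $V$ to $W_4$. Counting nice names, we may assume that $P\in V_{\lambda+\omega}$. If $X^*$ is suitable and contains $P$, then every condition in $P\cap X^*$ has an $(X^*,P)$-generic extension. For the factor $\mathbb Q$ this follows from Claim 2, and the other three factors are c.c.c.

Now let $p\in P$, and let $\dot f$ name a function $[\gamma]^{<\omega}\to\gamma$. Taking $\theta$ large enough, choose a suitable $X^*$ containing $P$, $p$, $\gamma$ and $\dot f$. An $(X^*,P)$-generic extension of $p$ forces that $X^*\cap\gamma$ is closed under $\dot f$. So $P$ is reasonable. If $\mathcal S$ is projective stationary and $S\subset\omega_1$ is stationary, we may also require that $X^*\cap\omega_1\in S$. So in that case $P$ preserves the stationarity of $S$. $\square$ (2.2)

## 3. Subsets of $\omega_1$.

*Proof of 0.4.* Suppose first that $B\in L[y]$ for a real $y$. In any extension by a poset in $V_\Omega$, the cardinal $\Omega$ is still measurable. So for each real $c$ of the extension, $L[B,c]\subset L[y,c]$ has only countably many reals. Thus (2) implies (1).

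For the converse, let $\Phi(a)=B\cap a$. In any extension, the operator $\Psi$ given by the same formula extends $\Phi$, and $L[\Psi,c]\subset L[B,c]$. By 2.2, it suffices to show that $B$ is constructible from a real if no $\mathcal S(\Phi,\lambda)$ with $\lambda<\Omega$ is projective stationary.

So assume that for each limit ordinal $\lambda$ with $\omega_1<\lambda<\Omega$ there are a stationary $S_\lambda\subset\omega_1$ and a function $f_\lambda\colon[H(\lambda)]^{<\omega}\to H(\lambda)$ with the following property. Every countable $X\prec H(\lambda)$ which contains $V_\lambda$, is closed under $f_\lambda$, and has $X\cap\omega_1\in S_\lambda$ captures $\Phi$ at $\lambda$. As $\Omega$ is inaccessible, there are a set $S$ and an unbounded $\Lambda\subset\Omega$ such that $S_\lambda=S$ for all $\lambda\in\Lambda$.

Let $U$ be a normal measure on $\Omega$, and let $\theta>2^\Omega$ be regular. Choose a countable $X\prec H_\theta$ which contains $U$ and $(f_\lambda:\lambda\in\Lambda)$, with $X\cap\omega_1\in S$. Let $X_\xi$, $N_\xi$, $\kappa_\xi$ and $i_{\xi\zeta}$ be as in 1.6. By 1.6(a), $X_\xi\cap\omega_1=X\cap\omega_1$ for all $\xi$.

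*Claim.* $B\cap\kappa_\xi\in N_\xi$ for all $\xi<\omega_1$.

*Proof.* Choose $\lambda\in\Lambda\cap X_{\xi+1}$ above $\sup(X_\xi\cap\Omega)$. Then $X_{\xi+1}$ is closed under $f_\lambda$, so it captures $\Phi$ at $\lambda$. That is, $B\cap\pi_{X_{\xi+1}}(\lambda)\in N_{\xi+1}$. Since $\kappa_\xi\le\pi_{X_{\xi+1}}(\lambda)$, we get $B\cap\kappa_\xi\in N_{\xi+1}$. But $N_\xi$ and $N_{\xi+1}$ have the same subsets of $\kappa_\xi$. $\square$ (Claim)

For each limit $\xi<\omega_1$, the set $B\cap\kappa_\xi$ therefore has the form $i_{\zeta\xi}(b)$ with $\zeta<\xi$ and $b\in N_\zeta$. By Fodor's lemma and the countability of $N_\zeta$, one pair $(\zeta,b)$ works for unboundedly many $\xi$.

Continue the iteration to stage $\omega_1$. Then $i_{\zeta\omega_1}(b)$ is a subset of $\sup_\xi\kappa_\xi=\omega_1$. For each of those $\xi$,
$$i_{\zeta\omega_1}(b)\cap\kappa_\xi=i_{\zeta\xi}(b)=B\cap\kappa_\xi.$$
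So $B=i_{\zeta\omega_1}(b)$. The iteration can be carried out in $L[y]$, where $y$ is any real coding $(N_0,\pi_X(U))$. Hence $B\in L[y]$. $\square$ (0.4)

**Theorem 3.1.** *Let $\Omega$ be measurable, and let $M$ be $L(\mathbb R)$ or $L(\mathbb R,\mathcal C)$. Suppose that $M$ is absolute under the forcings in $V_\Omega$ which are both reasonable and stationary set preserving. Then:*

(a) *$M$ contains no wellordering of the reals.*

(b) *Every subset of $\omega_1$ in $M$ is constructible from a real.*

(c) *$M\models\Theta>\omega_2$.*

*Proof.* (a) After adding $\omega_1$ Cohen reals, no wellordering of the reals is ordinal definable from a real. So (a) holds in that extension, and by absoluteness it holds in $V$.

(b) Suppose not. Then there is a counterexample $B$ which is definable in $M$ from a real $x$, say
$$\xi\in B\iff M\models\varphi(x,\xi)\qquad(\xi<\omega_1).$$
Let $G$ be generic for the poset given by 0.4, and let $c\in V[G]$ be a real with $\mathbb R^{V[G]}\subset L[B,c]$. The poset preserves $\omega_1$, and every countable ordinal is coded by a real of $V$. By absoluteness, $\varphi$ defines the same set $B$ in $M^{V[G]}$. So $L[B,c]\subset M^{V[G]}$, and $M^{V[G]}$ contains a wellordering of its reals. This contradicts (a) and absoluteness.

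(c) Every real $y$ has a sharp. A subset of $\omega_1$ in $L[y]$ is the value of a Skolem term applied to $y$, finitely many countable ordinals, $\omega_1$, and finitely many larger indiscernibles for $L[y]$. The choice of the larger indiscernibles does not matter. So inside $M$ this set is determined by a real coding $y$, the term and the countable ordinals. By (b), $M$ contains a surjection of $\mathbb R$ onto its power set of $\omega_1$. That power set maps onto $\omega_2^M$ by taking order types of coded wellorderings. $\square$ (3.1)

## 4. Determinacy.

In this section and the next, $\Omega$ is measurable and $M=L(\mathbb R,\mathcal C)$. We assume that $M$ is absolute under the reasonable forcings in $V_\Omega$, and we let $\mu=\mathcal C\cap M$.

**Lemma 4.1.** *$M\models$ "$\mu$ is a normal fine measure on $\mathcal P_{\omega_1}(\mathbb R)$."*

*Proof.* We first show that $\mu$ is an ultrafilter in $M$. If not, then some $Z\subset\mathcal P_{\omega_1}(\mathbb R)$ which is definable in $M$ from a real is both stationary and costationary.

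Force with the countable continuous increasing chains of members of $Z$ which have a last entry. As in Claim 2 of 2.2, this poset adds no $\omega$-sequences of ordinals. It is therefore reasonable, and in the extension $V[G]$ the set $Z$ contains a club.

Every countable set of reals in $V[G]$ is coded by a real of $V$. By absoluteness, the definition of $Z$ defines the same set in $M^{V[G]}$. By absoluteness again, $M^{V[G]}$ satisfies that the set so defined is not in the club filter. This is a contradiction.

Clearly $\mu$ is fine and countably complete. For normality, let $f\in M$ be such that $\emptyset\ne f(\sigma)\subset\sigma$ for $\mu$-almost all $\sigma$. By pressing down in $V$, there is a real $x$ such that $\{\sigma:x\in f(\sigma)\}$ is stationary. This set is in $M$, so it is in $\mu$. $\square$ (4.1)

*Proof of 0.3(1) and (2).* The model $M=L(\mathbb R,\mu)$ satisfies $\mathsf{ZF}+\mathsf{DC}$. It satisfies $\Theta>\omega_2$ by 3.1, and $\mu$ is a normal fine measure in it by 4.1. So $M\models\mathsf{AD}^+$ by 1.1. As $\mathbb R$ and $\mu$ lie in $V_\Omega$ and $\Omega$ is measurable, a sharp for $M$ exists. Now 1.2 gives (2). $\square$ (0.3(1), (2))

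## 5. Arbitrary forcings.

We now use the general form of the coding theorem to pass from reasonable forcings to all forcings in $V_\Omega$.

**Lemma 5.1.** *Let $\Phi$ be an operator which is definable in $M$ from a real. Then $\mathcal S(\Phi,\lambda)$ is nonstationary for every limit ordinal $\lambda$ with $\omega_1<\lambda<\Omega$.*

*Proof.* Otherwise let $G$ be generic for the poset of 2.2, and let $c$ be the real provided there. By absoluteness, the definition of $\Phi$ defines an operator $\Psi$ in $M^{V[G]}$. The countable transitive sets of $V$ and their elements are coded by reals of $V$, so $\Psi$ extends $\Phi$. Thus
$$\mathbb R^{V[G]}\subset L[\Psi,c]\subset M^{V[G]}.$$
This contradicts 3.1(a) and absoluteness. $\square$ (5.1)

We recall some facts about $\mathbb R^\sharp$ from [So]. It exists because $\Omega$ is measurable. It consists of the pairs $(\varphi,x)$ such that $L(\mathbb R)\models\varphi(x,\vec\gamma)$, where $\vec\gamma$ is an increasing sequence of indiscernibles. Being $\mathbb R^\sharp$ is a first order property of a predicate over $V_{\omega+1}$.

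Call $\sigma\subset\mathbb R$ *witness closed* if it is closed under recursive operations and, whenever $x\in\sigma$ and $(\exists y\in\mathbb R\ \varphi,\,x)\in\mathbb R^\sharp$, there is such a witness $y$ in $\sigma$. In that case the hull of $\sigma$ and the indiscernibles is elementary in $L(\mathbb R)$ and collapses to $L(\sigma)$. So $\sigma^\sharp$ is the restriction of $\mathbb R^\sharp$ to $\sigma$, and
$$(\dagger)\qquad L(\sigma)\models\varphi(x)\iff L(\mathbb R)\models\varphi(x)\qquad\text{for all }x\in\sigma.$$

**Lemma 5.2.** *There is a function $F\colon\mathbb R\to\mathbb R$, definable in $M$, such that every set of reals which is closed under $F$ and under recursive operations is witness closed.*

*Proof.* Club many countable $\sigma$ are witness closed. Hence $(\varphi,x)\in\mathbb R^\sharp$ iff $(\varphi,x)\in\sigma^\sharp$ for club many $\sigma$. The map $\sigma\mapsto\sigma^\sharp$ is in $L(\mathbb R)$, so $\mathbb R^\sharp\in M$.

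Consider the relation which holds of a real $v$ and a real $y$ when the following is true: if $v$ codes a pair $(\exists y\in\mathbb R\ \varphi,\,x)\in\mathbb R^\sharp$, then $y$ is a witness for this pair. This relation is total and projective in $\mathbb R^\sharp$, so it is $\Sigma^2_1$ in $M$. Since $M\models\mathsf{AD}^+$, we may let $F$ uniformize it by 1.3. $\square$ (5.2)

*Proof of 0.3(3).* Let $a$ be a countable transitive set, and let $Q\in a$ be a poset. The filters on $Q$ which meet all dense sets in $a$ form a $G_\delta$ subset $\mathcal G$ of $2^Q$. For $q\in Q$ let $\mathcal G_q=\{g\in\mathcal G:q\in g\}$.

Let $\Phi(a)$ be the set of all tuples $(Q,q,\dot y,n,i)\in a$ such that $Q$ is a poset, $q\in Q$, $\dot y$ is a nice $Q$-name for a real, and
$$F(\dot y^g)(n)=i\quad\text{for comeager many }g\in\mathcal G_q.$$
The operator $\Phi$ is definable in $M$.

Now let $P\in V_\Omega$ be any poset, let $x\in\mathbb R$, and suppose that $p\in P$ forces "$L(\mathbb R)\models\varphi(x)$." We show that $L(\mathbb R)\models\varphi(x)$ in $V$. Since $\varphi$ is arbitrary, this suffices.

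Let $U$ be a normal measure on $\Omega$, and fix a limit ordinal $\lambda$ with $\omega_1<\lambda<\Omega$ and $P\in V_\lambda$. By 5.1, for a large regular $\theta$ there is a countable $X\prec H_\theta$ which contains $U$, $P$, $p$, $x$ and $V_\lambda$, and which captures $\Phi$ at $\lambda$. Write $N=N_X$, $a=a_X$ and $Q=\pi_X(P)$. Then $\Phi(a)\in N$. Moreover $\mathcal G$ is the space of $N$-generic filters on $Q$, and the sets $\mathcal G_q$ form a base for it.

As $M\models\mathsf{AD}$, each set $\{g\in\mathcal G:F(\dot y^g)(n)=i\}$ has the Baire property. There are only countably many triples $(\dot y,n,i)$ in $a$. So we can choose $g\in\mathcal G$ containing $\pi_X(p)$ such that, for all of these triples,
$$F(\dot y^g)(n)=i\iff\exists q\in g\ \ (Q,q,\dot y,n,i)\in\Phi(a).$$
Since $\Phi(a)\in N$, the set $\sigma=\mathbb R\cap N[g]$ is closed under $F$. By 5.2 it is witness closed.

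The cardinal $\Omega$ remains measurable after forcing with $P$, so $p$ forces "$L_\Omega(\mathbb R)\models\varphi(x)$." Hence $L_{\kappa_0}(\sigma)\models\varphi(x)$, where $\kappa_0=\pi_X(\Omega)$.

By 1.6, $N$ is iterable. As $Q$ has rank less than $\kappa_0$, the iteration maps lift to elementary maps $N[g]\to N_\xi[g]$, and each $N_\xi[g]$ has $\sigma$ as its set of reals. So the models $L_{\kappa_\xi}(\sigma)$, for all ordinals $\xi$, form an elementary chain with union $L(\sigma)$. Therefore $L(\sigma)\models\varphi(x)$, and $(\dagger)$ gives $L(\mathbb R)\models\varphi(x)$.

Finally, $\mathsf{AD}$ holds in $L(\mathbb R)$ by (1). It therefore holds in the $L(\mathbb R)$ of every extension by a poset in $V_\Omega$. $\square$ (0.3)

## 6. Proper forcings.

For proper forcings, adding the club filter does not increase the strength of absoluteness. This is a small supplement to [S2].

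**Proposition 6.1.** *Let $\kappa$ be remarkable in $L$, and let $G$ be $Col(\omega,{<}\kappa)$-generic over $L$. Then in $L[G]$, the model $L(\mathbb R,\mathcal C)$ is absolute under proper forcings.*

*Proof.* Work in a model $W$ which is $L[G]$ or a proper extension of it. By [S2, Lemmas 3.1 and 3.2], every real is generic over $L$ for a poset in $L_\kappa$, and $\mathbb R$ is the set of reals of a $Col(\omega,{<}\kappa)$-extension of $L$. We show that $\mathcal C\cap L(\mathbb R)$ is definable in $L(\mathbb R)$ by a formula which does not depend on $W$. Then $L(\mathbb R,\mathcal C)=L(\mathbb R)$, and the proposition follows from [S2, Theorem 3.3].

Let $x$ be a real, and let $\alpha<\kappa$ be a limit cardinal of $L[x]$. Call $\sigma$ an *$(x,\alpha)$-set* if
$$\sigma=\bigcup_{\beta<\alpha}\mathbb R\cap L[x][g\restriction\beta]$$
for some $g$ which is $Col(\omega,{<}\alpha)$-generic over $L[x]$.

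If $X\prec H_\theta$ is countable and $x\in X$, then $X\cap\mathbb R$ is an $(x,X\cap\omega_1)$-set. To build $g$, absorb the reals of $X$ one at a time, as in the proof of [S2, Lemma 3.2], and between these steps meet the countably many dense sets of $L[x]$.

Let $Z\subset\mathcal P_{\omega_1}(\mathbb R)$ be definable in $L(\mathbb R)$ from $x$ and ordinals. If $g$ witnesses that $\sigma$ is an $(x,\alpha)$-set, then $\mathbb R$ is the set of reals of a $Col(\omega,{<}\kappa)$-extension of $L[x][g]$. By the homogeneity of the two collapses, whether $\sigma\in Z$ depends only on $\alpha$. Moreover, the set $S$ of those $\alpha$ for which the answer is positive belongs to $L[x]$. So $Z\in\mathcal C$ iff $S$ contains a club in $W$.

Every stationary subset of $\kappa$ in $L[x]$ contains a stationary set of $L$, and that set remains stationary in $W$. So $S$ contains a club in $W$ iff it contains one in $L[x]$.

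Thus a set $Z\in L(\mathbb R)$ belongs to $\mathcal C$ iff there are a real $x$ and a club $C\subset\kappa$ in $L[x]$ such that $Z$ contains every $(x,\alpha)$-set with $\alpha\in C$. This is the required definition. $\square$ (6.1)
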